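\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{claim}[theorem]{\indent\sc Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\operatorname{\mathbf{Lip}}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Cheeger constant and $p$-Laplacian]{Continuity of the Cheeger constant and the first eigenvalue of the $p$-Laplacian: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $(\lambda_{1,p}(X))^{1/p}$ is jointly continuous in the exponent $p\in[1,\infty]$ and in the space $X$, where $X$ ranges over measured Gromov-Hausdorff limits of closed manifolds with a lower Ricci curvature bound and an upper diameter bound. This contains a theorem of Honda, and was first proved in full by Ambrosio-Honda. Our proof uses only Lipschitz functions on the limit space and two classical estimates for the heat equation on smooth manifolds.
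\end{abstract}

\maketitle

\section{Introduction}

By a \textit{compact metric measure space} $(X,\upsilon)$ we mean a compact metric space with a Borel probability measure. Write $B_r(A)$ for the open $r$-neighborhood of $A\subset X$. The \textit{Cheeger constant} of $X$ is
\[
h(X):=\inf_{0<\upsilon(A)\le 1/2}\frac{\upsilon^+(A)}{\upsilon(A)},\qquad
\upsilon^+(A):=\liminf_{r\to0}\frac{\upsilon(B_r(A)\setminus A)}{r},
\]
where $A$ is Borel. For $1<p<\infty$, the \textit{first eigenvalue of the $p$-Laplacian} is
\[
\lambda_{1,p}(X):=\inf\left\{\int_X(\Lip f)^pd\upsilon\ ;\ \int_X|f|^pd\upsilon=1,\ \int_X|f|^{p-2}f\,d\upsilon=0\right\},
\]
where $f$ is Lipschitz and $\Lip f$ is its pointwise Lipschitz constant. We use the conventions $\inf\emptyset=1/0=\infty$ and $1/\infty=0$.

Fix $n\in\mathbf N$, $K\in\mathbf R$ and $d>0$. Let $M(n,K,d)$ consist of the closed connected Riemannian $n$-manifolds $M$ with $\mathrm{Ric}_M\ge K(n-1)$ and $\diam M\le d$, each carrying its normalized volume. Let $\overline{M(n,K,d)}$ be its closure in the measured Gromov-Hausdorff topology. Put
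\[
F(X,p):=\begin{cases}
h(X) & \text{if } p=1,\\
(\lambda_{1,p}(X))^{1/p} & \text{if } 1<p<\infty,\\
2/\diam X & \text{if } p=\infty.
\end{cases}
\]
The aim of this paper is a short proof of the following:

\begin{theorem}\label{main}
The function $F:\overline{M(n,K,d)}\times[1,\infty]\to(0,\infty]$ is continuous.
\end{theorem}

Theorem \ref{main} contains all three assertions of Honda's main theorem \cite[Theorem 1.1]{H}: upper semicontinuity on the whole product, continuity on $\overline{M(n,K,d)}\times(1,\infty]$, and continuity in $p\in[1,\infty]$ for each fixed space. The statement is not new, and its history is as follows.
\begin{enumerate}
\item Cheeger-Colding \cite{CC} settled the case $p=2$, and Grosjean \cite{Gr} found the limit as $p\to\infty$ on a fixed manifold.
\item Honda's proof in \cite{H} treats the cases $p\to1$, $p\to\infty$ and $1<p<\infty$ separately. It relies on the Cheeger-Colding structure theory, on Sobolev embeddings on metric measure spaces, and on the Rellich type theorem and the eigenvalue continuity of \cite{H2}.
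\item Ambrosio-Honda \cite[Section 9]{AH} obtained the full joint continuity, in the larger setting of $RCD$ spaces. They prove compactness and $\Gamma$-convergence theorems for Sobolev and $BV$ energies, starting from the Mosco convergence theorem of \cite{GMS} and the convergence of derivations of \cite{AST}.
\item Nobili-Renzi-Vitillaro \cite{NRV} recently gave a different approach on essentially non-branching $CD(K,N)$ spaces, through test plans and polygonal Wasserstein geodesics. They deduce the continuity of $\lambda_{1,p}$ for fixed $1<p<\infty$.
\end{enumerate}
The last two works cover more spaces than we do and prove more about them. Our point is that Theorem \ref{main} needs none of these theories. We use no Sobolev space, tangent bundle, heat flow or optimal transport on a singular space, and the only convergence of functions on varying spaces is uniform convergence.

Let us outline the argument. The number $1/F(X,p)$ is the best constant in the $L^p$-Poincar\'e inequality for Lipschitz functions. Hence it is enough to move test functions in the following two directions.
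\begin{enumerate}
\item \textit{From the limit to the sequence.} Outside a set of small measure, we cut the limit space into finitely many disjoint compact pieces on which the slope of $f$ is almost constant. Two applications of McShane's extension then give a test function on all nearby spaces (Lemma \ref{ext}).
\item \textit{From smooth manifolds to the limit.} We apply the heat semigroup to both $f$ and $|\nabla f|$. This gives a function $u$ close to $f$ and a bound $|\nabla u|\le g$ in which \textit{both $u$ and $g$ are uniformly Lipschitz}, with constants independent of $p$ (Lemma \ref{heat}). Such an inequality passes to the limit by the Arzel\`a-Ascoli theorem.
\end{enumerate}
The curvature bound enters through the Bakry-\'Emery and Li-Yau estimates, and through the Bishop-Gromov inequality, which we need only to know that limit measures have full support.

Several of the ideas come from earlier work. Heat flow regularization combined with the Bakry-\'Emery estimate is used on $RCD$ spaces by Gigli-Han \cite{GH} and in \cite{AH}. Estimating $f-P_tf$ by means of the Li-Yau inequality is Ledoux's idea \cite{L}. It is known that the first direction requires no curvature bound, because an upper semicontinuous bound for the slope behaves well under weak convergence of measures; see \cite[Section 8]{AH} and \cite[Theorem 4.4]{G}. Approximations like Lemma \ref{ext} can be obtained from the density in energy theorems of \cite{AGS,AD} and the extension theorem of \cite{DGP}. We replace these by a direct construction, which begins with the decomposition familiar from the proof of Stepanov's theorem.

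The paper is arranged as follows. Section 2 rewrites $F$ as a Poincar\'e constant and proves the two lemmas above. Section 3 deduces Theorem \ref{main}.

\section{Preliminaries}

\subsection{Notation}
The distance between $x$ and $y$ is written $\overline{x,y}$. For a Lipschitz function $f$, let $\LIP f$ be its Lipschitz constant, and let
\[
\Lip_rf(x):=\sup_{0<\overline{x,y}<r}\frac{|f(x)-f(y)|}{\overline{x,y}},\qquad \Lip f(x):=\lim_{r\to0}\Lip_rf(x),
\]
where an empty supremum is $0$. The function $\Lip_rf$ is lower semicontinuous, is at most $\LIP f$, and decreases to $\Lip f$ as $r\searrow0$. Restricting $f$ to a subset does not increase $\Lip f$. \textit{McShane's extension} of an $L$-Lipschitz function $f$ on a subset $A$ is the $L$-Lipschitz function $x\mapsto\inf_{y\in A}(f(y)+L\,\overline{x,y})$.

On $(X,\upsilon)$ we write $\|f\|_p$ for the $L^p$-norm if $p<\infty$, and $\|f\|_\infty:=\sup_X|f|$ for the pointwise supremum. Put
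\[
c_p(f):=\inf_{c\in\mathbf R}\|f-c\|_p .
\]
Then $|c_p(f)-c_p(g)|\le\|f-g\|_p$. When the space must be specified, we write $\|f\|_{p,X}$ and $c_{p,X}(f)$.

\subsection{Metric measure spaces}
For $1\le p\le\infty$, define the \textit{Poincar\'e constant}
\[
R(X,p):=\sup\{c_p(f)\ ;\ f\text{ is Lipschitz on }X,\ \|\Lip f\|_p\le1\}\in[0,\infty].
\]
The next proposition is well known; the case $p=1$ follows Bobkov-Houdr\'e \cite{BH}. We include the proof for completeness.

\begin{proposition}\label{poin}
If $X$ is a compact geodesic space, then $F(X,p)=1/R(X,p)$ for every $1\le p\le\infty$.
\end{proposition}

\begin{proof}
By homogeneity, $1/R(X,p)$ is the infimum of $\|\Lip f\|_p/c_p(f)$ over Lipschitz functions with $c_p(f)>0$.

\textit{The case $1<p<\infty$.} The function $c\mapsto\|f-c\|_p^p$ is convex, and its derivative at $0$ is $-p\int|f|^{p-2}f\,d\upsilon$. So the constraints defining $\lambda_{1,p}$ say that $\|f\|_p=c_p(f)=1$. This can be arranged by translating and scaling $f$, which does not change the quotient.

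\textit{The case $p=\infty$.} If $\Lip f\le1$ everywhere, then integration along geodesics shows that $f$ is $1$-Lipschitz. Thus $c_\infty(f)=(\max f-\min f)/2\le\diam X/2$. Equality holds for the distance from an endpoint of a diameter.

\textit{The case $p=1$.} Let $\phi\ge0$ be Lipschitz with $\upsilon(\phi>0)\le1/2$, and put $\phi_r(x):=\sup_{B_r(x)}\phi$. Then $\phi_r-\phi\le r\Lip_r\phi$ and $\{\phi_r>s\}=B_r(\{\phi>s\})$. The layer cake formula gives
\[
\int_X\Lip_r\phi\,d\upsilon\ge\int_0^\infty\frac{\upsilon\big(B_r(\{\phi>s\})\setminus\{\phi>s\}\big)}{r}\,ds .
\]
Letting $r\to0$ and using Fatou's lemma, we get $\|\Lip\phi\|_1\ge h(X)\|\phi\|_1$. Now let $m$ be a median of a Lipschitz function $f$, and apply this to $\phi^\pm:=\max\{\pm(f-m)-\epsilon,0\}$. The functions $\Lip\phi^\pm$ have disjoint supports and are at most $\Lip f$. Adding the two inequalities and letting $\epsilon\to0$ yields $\|\Lip f\|_1\ge h(X)c_1(f)$. Hence $1/R(X,1)\ge h(X)$.

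Conversely, let $0<\upsilon(A)\le1/2$ and $\upsilon^+(A)<\infty$. For $0<r<1/2$, let $\psi_r$ be $1$ on $[0,r^2]$, $0$ on $[r-r^2,\infty)$ and affine in between, and put $f_r(x):=\psi_r(\overline{x,A})$. Outside $B_r(A)\setminus A$ we have $f_r=1_A$ and $\Lip f_r=0$. Along a sequence $r\to0$ realizing $\upsilon^+(A)$, it follows that
\[
\|\Lip f_r\|_1\le\frac{\upsilon(B_r(A)\setminus A)}{r-2r^2}\to\upsilon^+(A),\qquad c_1(f_r)\to c_1(1_A)=\upsilon(A).
\]
Hence $1/R(X,1)\le h(X)$.
\end{proof}

The following lemma will carry test functions from a limit space to nearby spaces.

\begin{lemma}\label{ext}
Let $(X,\upsilon)$ be a compact metric measure space contained in a metric space $Z$. Let $f$ be Lipschitz on $X$, let $1\le p<\infty$ and let $\epsilon>0$. Then there are a Lipschitz function $u$ on $Z$ and an upper semicontinuous function $G$ on $Z$, taking finitely many values, such that
\[
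\Lip u\le G\ \text{ on }Z,\qquad \|u-f\|_{p,X}\le\epsilon,\qquad \|G\|_{p,X}\le\|\Lip f\|_{p,X}+\epsilon .
\]
\end{lemma}

\begin{proof}
Let $L:=\LIP f$ and $0<\delta<1$. By dominated convergence, there is $r>0$ with $\|\Lip_rf\|_p\le\|\Lip f\|_p+\delta$. Partition $X$ into finitely many Borel sets of diameter less than $r$, on each of which $\Lip_rf$ oscillates by at most $\delta$. By inner regularity, we can shrink them to disjoint nonempty compact sets $A_1,\dots,A_m$ whose union $A$ satisfies $\upsilon(X\setminus A)\le\delta$. Put $L_j:=\sup_{A_j}\Lip_rf\le L$. Then $L_j\le\Lip_rf+\delta$ on $A_j$, and $f|_{A_j}$ is $L_j$-Lipschitz because $\diam A_j<r$.

Choose $\rho>0$ so that the mutual distances of the $A_j$ are at least $6\rho$, and let $U_j:=B_\rho(A_j)\subset Z$. On $U_j$, define $u$ to be the $L_j$-Lipschitz McShane extension of $f|_{A_j}$. If $x\in U_j$ and $y\in U_k$ with $j\ne k$, then $\overline{x,y}\ge4\rho$. Comparing $x,y$ with points of $A_j,A_k$ at distance less than $\rho$, we get
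\[
|u(x)-u(y)|\le L\rho+L(\overline{x,y}+2\rho)+L\rho\le2L\,\overline{x,y}.
\]
So $u$ is $2L$-Lipschitz on $\bigcup_jU_j$, and we extend it to a $2L$-Lipschitz function on $Z$.

Let $G:=L_j$ on $U_j$ and $G:=2L$ outside $\bigcup_jU_j$. Since the $U_j$ are open, $G$ is upper semicontinuous and $\Lip u\le G$. Since $u=f$ on $A$, we have $|u-f|\le3L\diam X$ on $X$. Therefore
\[
\|u-f\|_p\le3L\delta^{1/p}\diam X,\qquad \|G\|_p\le\|\Lip f\|_p+2\delta+2L\delta^{1/p}.
\]
It remains to take $\delta$ small.
\end{proof}

\subsection{Gromov-Hausdorff convergence}
We use the following standard facts; see \cite[Chapter 27]{V} and \cite{ADH}. The measured Gromov-Hausdorff topology is metrizable. If $(X_i,\upsilon_i)\to(X,\upsilon)$, then all these spaces can be embedded, preserving distances, in one compact metric space $Z$ so that
\begin{equation}\label{real}
X_i\to X\ \text{ in the Hausdorff distance},\qquad \upsilon_i\to\upsilon\ \text{ weakly on }Z.
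\end{equation}
Every $(X,\upsilon)\in\overline{M(n,K,d)}$ is a geodesic space. Moreover $\upsilon$ has full support in $X$. Indeed, the Bishop-Gromov inequality bounds the measure of $r$-balls in $M(n,K,d)$ from below by a positive constant depending only on $n,K,d,r$, and this bound passes to closed balls in the limit.

\begin{lemma}\label{norm}
Assume \eqref{real} and that $\upsilon$ has full support in $X$. Let $p_i\to p$ in $[1,\infty]$, and let $u_i\to u$ in $C(Z)$. Then
\[
\|u_i\|_{p_i,X_i}\to\|u\|_{p,X},\qquad c_{p_i,X_i}(u_i)\to c_{p,X}(u).
\]
\end{lemma}

\begin{proof}
All these quantities are $1$-Lipschitz for the uniform norm, so we may assume $u_i=u$. If $p<\infty$, then $|u|^{p_i}\to|u|^p$ uniformly, and the first assertion follows from weak convergence. If $p=\infty$, then for every $q<\infty$ H\"older's inequality gives
\[
\|u\|_{q,X}\le\liminf_{i\to\infty}\|u\|_{p_i,X_i}\le\limsup_{i\to\infty}\|u\|_{p_i,X_i}\le\lim_{i\to\infty}\max_{X_i}|u|=\max_X|u|,
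\]
and the left side tends to $\max_X|u|$ as $q\to\infty$, by full support.

Consequently the $1$-Lipschitz functions $c\mapsto\|u-c\|_{p_i,X_i}$ converge pointwise to $c\mapsto\|u-c\|_{p,X}$. The convergence is then uniform on $\{|c|\le\max_Z|u|\}$, where all their minima are attained. This gives the second assertion.
\end{proof}

\subsection{Heat flow on smooth manifolds}
Let $(M,\upsilon)\in M(n,K,d)$ and put $\kappa:=|K|(n-1)$. Let $P_t$ be the semigroup of $\partial_t=\operatorname{div}\nabla$, and let $H_t(x,y)$ be its kernel with respect to $\upsilon$. The kernel is smooth, positive and symmetric, and has integral $1$ in each variable. In particular $\|P_t\phi\|_p\le\|\phi\|_p$ for all $p$. For Lipschitz $f$, Rademacher's theorem gives $\Lip f=|\nabla f|$ a.e.

We quote two classical estimates.
\begin{enumerate}
\item \textit{The Bakry-\'Emery estimate} \cite[Section 3.2]{BGL}: for $t>0$,
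\begin{equation}\label{BE}
|\nabla P_tf|\le e^{\kappa t}P_t|\nabla f| .
\end{equation}
It is usually stated for smooth $f$, and extends to Lipschitz $f$ by approximation in $W^{1,2}(M)$.
\item \textit{The Li-Yau estimate} \cite[Section 1]{LY}, with parameter $\alpha=2$, applied to $H_t(\cdot,y)$: there is $\Lambda=\Lambda(n,K)>0$ such that for $0<t\le2$,
\begin{equation}\label{LY}
\frac{|\nabla_xH_t|^2}{H_t}\le2\,\partial_tH_t+\frac{\Lambda}{t}H_t\quad\text{on }M\times M.
\end{equation}
\end{enumerate}

\begin{lemma}\label{heat}
Let $0<t\le1$, let $1\le p\le\infty$, and let $f$ be a Lipschitz function on $M$ with $\|\Lip f\|_p\le1$. Then $u:=P_tf$ and $g:=e^{\kappa t}P_t|\nabla f|$ satisfy the following:
\begin{enumerate}
\item $|\nabla u|\le g$ and $\|g\|_p\le e^{\kappa t}$.
\item $\|f-u\|_p\le2\sqrt{\Lambda t}$.
\item $g\le C_t$ and $\LIP g\le C_t$, where $C_t$ depends only on $n,K,d$ and $t$.
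\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from \eqref{BE} and the contraction property of $P_t$.

For $0<s\le 1$, integrate \eqref{LY} at time $s$ in either variable. The term $\partial_sH_s$ has integral zero, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{schur}
\int_M|\nabla_xH_s(x,y)|\,d\upsilon(x)\le\sqrt{\Lambda/s},\qquad
\int_M|\nabla_xH_s(x,y)|\,d\upsilon(y)\le\sqrt{\Lambda/s}.
\end{equation}
By Schur's test, the integral operator with kernel $|\nabla_xH_s|$ thus has norm at most $\sqrt{\Lambda/s}$ on every $L^p$. Integration by parts gives
\[
\partial_sP_sf(y)=-\int_M\langle\nabla_xH_s(x,y),\nabla f(x)\rangle\,d\upsilon(x).
\]
Hence $\|\partial_sP_sf\|_p\le\sqrt{\Lambda/s}$, and integrating over $0<s<t$ proves (2).

For (3) we use the Harnack argument of \cite{LY}. Fix $x,y,z\in M$, and let $\gamma:[t,2t]\to M$ be a geodesic from $x$ to $z$ of speed at most $d/t$. By \eqref{LY}, the function $w(\cdot,s):=\log H_s(\cdot,y)$ satisfies
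\[
\frac{d}{ds}w(\gamma(s),s)\ge\frac12|\nabla w|^2-\frac{\Lambda}{2s}-\frac dt|\nabla w|\ge-\frac{\Lambda}{2t}-\frac{d^2}{2t^2}.
\]
So $H_t(x,y)\le D_tH_{2t}(z,y)$, where $D_t:=\exp(\Lambda/2+d^2/(2t))$. Integrating in $z$ gives $H_t\le D_t$. Now put $\phi:=|\nabla f|$, so that $\|\phi\|_1\le1$. Then $P_t\phi\le D_t$, and the second inequality in \eqref{schur} gives
\[
|\nabla P_t\phi|=|\nabla P_{t/2}(P_{t/2}\phi)|\le\sqrt{2\Lambda/t}\,D_{t/2}.
\]
This proves (3).
\end{proof}

Taking $t=1$, we get $c_p(f)\le\|f-u\|_p+c_p(u)\le2\sqrt\Lambda+dC_1$. Thus
\begin{equation}\label{bound}
R(M,p)\le R_0:=2\sqrt\Lambda+dC_1\quad\text{on }M(n,K,d)\times[1,\infty].
\end{equation}

\section{Proof of the main theorem}

By Proposition \ref{poin}, it suffices to show that $R$ is finite and continuous on $\overline{M(n,K,d)}\times[1,\infty]$. Let $(X_i,\upsilon_i)\to(X,\upsilon)$ in $\overline{M(n,K,d)}$ and let $p_i\to p$ in $[1,\infty]$. We realize the convergence in a compact space $Z$ as in \eqref{real}. The space $X$ is allowed to be a single point.

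\begin{claim}\label{lower}
We have $\displaystyle\liminf_{i\to\infty}R(X_i,p_i)\ge R(X,p)$.
\end{claim}

\begin{proof}
Let $f$ be Lipschitz on $X$ with $\|\Lip f\|_{p,X}\le1$, and let $\epsilon>0$. If $p<\infty$, take $u$ and $G$ from Lemma \ref{ext}. Then $G^{p_i}\to G^p$ uniformly and $G^p$ is bounded and upper semicontinuous, so the weak convergence of $\upsilon_i$ gives
\[
\limsup_{i\to\infty}\|\Lip(u|_{X_i})\|_{p_i,X_i}\le\limsup_{i\to\infty}\|G\|_{p_i,X_i}\le\|G\|_{p,X}\le1+\epsilon .
\]
If $p=\infty$, then $f$ is $1$-Lipschitz, and we let $u$ be a $1$-Lipschitz extension of $f$ to $Z$.

In both cases $\|u-f\|_{p,X}\le\epsilon$, and $\|\Lip(u|_{X_i})\|_{p_i,X_i}\le1+2\epsilon$ for large $i$. By Lemma \ref{norm},
\[
(1+2\epsilon)\liminf_{i\to\infty}R(X_i,p_i)\ge\lim_{i\to\infty}c_{p_i,X_i}(u)=c_{p,X}(u)\ge c_{p,X}(f)-\epsilon .
\]
Let $\epsilon\to0$ and take the supremum over $f$.
\end{proof}

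\begin{claim}\label{upper}
If $X_i\in M(n,K,d)$ for all $i$, then $\displaystyle\limsup_{i\to\infty}R(X_i,p_i)\le R(X,p)$.
\end{claim}

\begin{proof}
Call the upper limit $R_*$; it is finite by \eqref{bound}. After passing to a subsequence, there are Lipschitz functions $f_i$ on $X_i$ with $\|\Lip f_i\|_{p_i,X_i}\le1$ and $c_{p_i,X_i}(f_i)\to R_*$.

Fix $0<t\le1$, and let $u_i,g_i$ be given by Lemma \ref{heat}. Adding a constant to $f_i$, we may assume that $u_i$ vanishes somewhere on $X_i$. Both $u_i$ and $g_i$ are $C_t$-Lipschitz, and their $C_t$-Lipschitz extensions to $Z$ are uniformly bounded. By the Arzel\`a-Ascoli theorem, along a further subsequence, $u_i\to u$ and $g_i\to g$ uniformly on $Z$, with $u$ and $g$ Lipschitz.

Given $x,y\in X$, choose $x_i,y_i\in X_i$ with $x_i\to x$ and $y_i\to y$. Integrating $|\nabla u_i|\le g_i$ along a minimal geodesic of $X_i$ gives
\[
|u_i(x_i)-u_i(y_i)|\le\big(g_i(x_i)+C_t\,\overline{x_i,y_i}\big)\,\overline{x_i,y_i}.
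\]
In the limit, $|u(x)-u(y)|\le(g(x)+C_t\,\overline{x,y})\,\overline{x,y}$. Hence $\Lip(u|_X)\le g$ at every point of $X$, and Lemma \ref{norm} yields
\[
\|\Lip(u|_X)\|_{p,X}\le\|g\|_{p,X}=\lim_{i\to\infty}\|g_i\|_{p_i,X_i}\le e^{\kappa t}.
\]
By Lemma \ref{heat}\,(2) and Lemma \ref{norm} again,
\begin{align*}
R_*&\le\lim_{i\to\infty}c_{p_i,X_i}(u_i)+2\sqrt{\Lambda t}\\
&=c_{p,X}(u)+2\sqrt{\Lambda t}\le e^{\kappa t}R(X,p)+2\sqrt{\Lambda t}.
\end{align*}
Letting $t\to0$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Claims \ref{lower} and \ref{upper}, $R(X_i,p_i)\to R(X,p)$ whenever all $X_i$ lie in $M(n,K,d)$. In particular \eqref{bound} extends to $\overline{M(n,K,d)}\times[1,\infty]$.

For a general sequence $X_i\to X$, apply this to each $X_i$, with the constant exponent $p_i$. We obtain $M_i\in M(n,K,d)$ within distance $1/i$ of $X_i$, in a fixed metric for the measured Gromov-Hausdorff topology, such that $|R(M_i,p_i)-R(X_i,p_i)|<1/i$. Then $M_i\to X$, and so
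\[
\lim_{i\to\infty}R(X_i,p_i)=\lim_{i\to\infty}R(M_i,p_i)=R(X,p).
\]
Thus $R$ is continuous with values in $[0,R_0]$, and $F=1/R$ is continuous with values in $[1/R_0,\infty]$.
\end{proof}

\begin{remark}
The proof of Claim \ref{lower} uses only that $X$ is geodesic and that $\upsilon$ has full support. So $F$ is upper semicontinuous, jointly in the space and in $p\in[1,\infty]$, on the class of all compact geodesic spaces with fully supported probability measures.
\end{remark}

\end{document}
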